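\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cyc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\ad}{ad}

\title{Factorizable Cycles and the Universal $\cR$-matrix\\ of Quantum Affine Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Khoroshkin and Pakuliak expressed the universal $\cR$-matrix of $U_q(\widehat\g)$ with Drinfeld comultiplication through integrals over a factorizable system of cycles. They constructed the cycles for $\mathfrak{sl}_2$ and conjectured that they exist in general. We prove this for every simple Lie algebra $\g$ and every $q$ which is not a root of unity. More generally, for a symmetrizable generalized Cartan matrix the cycles exist if and only if $\min(|a_{ij}|,|a_{ji}|)\le1$ for all $i\ne j$. As a consequence, the non-Cartan factor of the $\cR$-matrix is, in all types, one exponential of total integrals of residue fields, with recursively computable rational coefficients.
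\end{abstract}

\tableofcontents

\section{Introduction}

The trigonometric solutions of the Yang--Baxter equation come from the universal $R$-matrices of quantum affine algebras. In Drinfeld's realization \cite{D} such an algebra is generated by currents, and it carries a comultiplication which is very simple in terms of them. The corresponding $R$-matrix is known as an infinite product over Cartan--Weyl generators \cite{KT}. It is natural to ask for an expression made of the currents themselves.

Expressions of this kind were proposed by Ding and Khoroshkin \cite{DK1}. Ding, Khoroshkin and Pakuliak \cite{DKP} then reduced the question to topology. They introduced factorizable systems of cycles in the complements of $q$-shifted diagonals, and proved that integration of products of currents over any such system gives the universal $R$-matrix. They found the cycles for $\mathfrak{sl}_2$ and conjectured their existence for every simple $\g$. For $\mathfrak{sl}_2$ and $|q|>1$ one can take the unit torus. In higher rank this fails because the Cartan matrix has entries of both signs, and the Serre relations have to be used.

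A twisted and a super case of rank one were treated in \cite{DK2}. Much has been learned since then about the algebraic side of the problem. The zeros of correlation functions found by Enriquez \cite{E} lead to a shuffle realization in all finite types \cite{NT}, and the $R$-matrix can be factorized by slopes, see \cite{N3}. The Hopf pairing is given by a contour integral \cite{N2}, whose contour depends on how one of the arguments is written as a product of generators. Residue formulas for the pairing are also known for shuffle algebras of doubled quivers, see \cite{Z}. To our knowledge, the conjecture of \cite{DKP} has remained open for all $\g$ of rank at least two.

Our first result is a proof of this conjecture. The proof does not use the classification and gives the exact range of the statement. For a symmetrizable generalized Cartan matrix, factorizable cycles exist if and only if each pair of nonzero opposite off-diagonal entries contains $-1$ (Theorem~\ref{main}). This includes all finite types and all affine types except $A_1^{(1)}$. We also show that the conditions on the `diagonal' Serre strata, which play no role for $\mathfrak{sl}_2$, cannot be dropped for $\mathfrak{sl}_3$.

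The second result concerns the $R$-matrix. The integral presentation of \cite{DKP} becomes unconditional, and the series of integrals sums to a single exponential (Theorem~\ref{rmatrix}). For $\mathfrak{sl}_2$ this is the second theorem of \cite{DKP}.

The authors of \cite{DKP} also expected the cycles to be unique as functionals on admissible forms. We do not prove this in full. We prove uniqueness on a subspace which contains the integrands of the Hopf pairing (Proposition~\ref{unique}).

The method is as follows. Repeated residues form a Lie algebra attached to the quiver of Hernandez and Leclerc \cite{HL}; the correspondence between residues and Lie monomials goes back to Schechtman and Varchenko \cite{SV}. To each column of the quiver we attach a coset in the corresponding group. These cosets have exactly one common element, and its uniqueness forces it to factorize. The construction was suggested by the Harder--Narasimhan factorizations of \cite{R,KS}, and the resulting recursion resembles the algorithm of \cite{FM}. No results of these three papers are used.

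\section{Currents and configuration spaces}

Throughout, $(a_{ij})_{i,j\in\Pi}$ is a generalized Cartan matrix, and $d_i$ are positive integers such that $b_{ij}=d_ia_{ij}$ is symmetric. The number $q\in\CC^*$ is not a root of unity. Multiple brackets are left-normed: $[x,y,z]=[[x,y],z]$.

\subsection{The quiver and the Serre strata}

Let $Q$ be the quiver with vertex set $\Pi\times\ZZ$ and arrows
\[
(i,a)\longrightarrow(j,a+b_{ij})\qquad\text{whenever } b_{ij}\neq0 .
\]
It has no loops, multiple arrows or oriented $2$-cycles. The shift $\tau(i,a)=(i,a+1)$ is an automorphism of $Q$. A \emph{column} of label $i$ is a set $C=\{(i,a+2d_in):n\in\ZZ\}$. It is an infinite oriented path.

Let $p=(j,a)$ be a vertex outside a column $C$ of label $i$ and adjacent to it. Then $j\ne i$ and $a_{ij}<0$. Put $m=1-a_{ij}$ and number the vertices of $C$ as
\begin{equation}\label{numbering}
c_t=(i,\;a+b_{ij}+2d_i(t-1)),\qquad t\in\ZZ .
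\end{equation}
The only arrows between $p$ and $C$ are $p\to c_1$ and $c_m\to p$. The chordless cycle
\begin{equation}\label{wheel}
p\to c_1\to\dots\to c_m\to p
\end{equation}
is called a \emph{wheel}.

A \emph{labeled set} is a finite set $I$ with a map $\iota:I\to\Pi$. For $k\ne l$ in $I$ write $b(k,l)=b_{\iota(k)\iota(l)}$, and for $b(k,l)\ne0$ put
\[
H_{k,l}=\{z_k=q^{b(k,l)}z_l\}\subset(\CC^*)^I .
\]
Let $U_I$ be the complement of these hyperplanes. There are two kinds of \emph{Serre strata}:
\begin{align}
&z_{k_t}=q^{\,b_{ij}+2d_i(t-1)}z_{k_0},\quad t=1,\dots,1-a_{ij}, && a_{ij}<0,\label{S1}\\
&z_{k_1}=z_{k_2}=q^{\pm b_{ij}}z_{k_0}, && a_{ij}\neq0 .\label{S2}
\end{align}
Here the indices $k_t$ are distinct, $\iota(k_0)=j$, and $\iota(k_t)=i$ for $t>0$. In \eqref{S2} the case $i=j$ is allowed.\footnote{The list of exponents printed in \cite{DKP} for the strata of the first kind has one more term than there are variables. The strata \eqref{S1} are those which the Serre relations produce in \cite{E}, on which \cite{DKP} relies at this point.}

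\subsection{Repeated residues}

A \emph{letter} is a symbol $x_{k,a}$ with $k\in I$, $a\in\ZZ$. It lies over the vertex $(\iota(k),a)$. An \emph{indexed monomial} $\lambda$ is a Lie monomial in letters with pairwise distinct indices $k$. The set of these indices is its support.

Let $f$ be a rational function with poles only on hyperplanes of the form $z_k=0$ and $z_k=q^nz_l$. We define an operation $\Res_\lambda$, which replaces the variables in the support of $\lambda$ by one variable and leaves the others as parameters:
\begin{equation}\label{Res}
(\Res_{x_{k,a}}f)(z)=f|_{z_k=q^az},\qquad
(\Res_{[\lambda,\mu]}f)(z)=\res_{w=z}\,(\Res_\lambda\Res_\mu f)(w,z)\frac{dw}{w}.
\end{equation}
Here $w$ is the variable of $\lambda$ and $z$ is that of $\mu$. Operations with disjoint supports commute. The function $\Res_\lambda f$ lives on the subspace where $z_k=q^az$ for all letters $x_{k,a}$ of $\lambda$. Its poles lie on the traces of those polar hyperplanes of $f$ which do not contain this subspace.

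A \emph{Serre monomial} is a left-normed indexed monomial of one of two kinds. Either its letters lie, in any order, one over each vertex of a wheel, or it has three letters, lying over $v,u,u$ with $u,v$ adjacent. The corresponding subspaces are the strata \eqref{S1} and \eqref{S2}.

We identify a function $f$ with the form $f\prod_k dz_k/2\pi iz_k$ and write $\oint_Df$ for its integral over a cycle $D$. Consider the functions
\begin{equation}\label{forms}
f=\frac{P(z)}{\prod_{k\ne l,\ b(k,l)\ne0}\bigl(z_k-q^{b(k,l)}z_l\bigr)},
\end{equation}
where $P$ is a Laurent polynomial. We call $f$ \emph{admissible} if, for every Serre monomial $\sigma$, the form $\Res_\sigma f$ has zero periods on the open part of the Serre stratum.

In \cite{DKP} the repeated residues along flags ending in a Serre stratum are required to vanish. At a multiple pole such a residue depends on the coordinates by an exact form, so we have kept only the condition on periods. This can only enlarge the class of admissible functions and strengthen the existence theorem. The functions in our non-existence statements satisfy the stricter condition, by the following lemma.

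\begin{lem}\label{criterion}
Let $f$ be as in \eqref{forms}, and let $\sigma$ be a Serre monomial with stratum $Z$. Then $\Res_\sigma f=0$ in each of the following cases:

(i) $Z$ is not an intersection of polar hyperplanes of $f$;

(ii) $Z$ is of the kind \eqref{S1} and $P$ vanishes on it to second order, or $Z$ is of the kind \eqref{S2} and $P$ vanishes on it.
\end{lem}

\begin{proof}
If $\Res_\sigma f\ne0$, then each of the successive residues is taken on the trace of a polar hyperplane. These hyperplanes cut out $Z$, which proves (i).

Let $m$ be the codimension of $Z$. The number of hyperplanes $H_{k,l}$ containing $Z$ is $m+1$ for \eqref{S1} and $m=2$ for \eqref{S2}. The residue is an integral over a small transversal $m$-torus. Shrink this torus by a factor $\varepsilon$. In case (ii) we have $f=O(\varepsilon^{1-m})$ on it, so the integral is $O(\varepsilon)$ and must vanish.
\end{proof}

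\subsection{Factorizable systems and the $R$-matrix \cite{DKP}}

Let $I=I^1\sqcup I^2$, and let $D^s\in H_{|I^s|}(U_{I^s},\CC)$. The cycle $D^1\times D^2\in H_{|I|}(U_I,\CC)$ is the direct product, with the second factor dilated so that $|z_k|\gg|z_l|$ for $k\in I^1$, $l\in I^2$. It is oriented so that the integral over it is the iterated integral. This product is associative.

A family of cycles $D_I\in H_{|I|}(U_I,\CC)$, one for each labeled set, is a \emph{factorizable system} if the following two conditions hold.
\begin{itemize}
\item[(F1)] For a one-point set, $D_I$ is the unit circle.
\item[(F2)] If $I=I^1\sqcup I^2$ and an admissible $f$ has no poles on $H_{k,l}$ for $k\in I^1$, $l\in I^2$, then $\oint_{D_I}f=\oint_{D_{I^1}\times D_{I^2}}f$.
\end{itemize}
The cycles are called \emph{antisymmetric} if the functionals $f\mapsto\oint_{D_I}f$ are invariant under bijections of labeled sets. The name reflects the sign by which a permutation acts on the volume form.

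Let $\g$ be a simple Lie algebra. We use the completed current algebra $U_q^{(D)}(\widehat\g)$ in the conventions of \cite[Section 2]{DKP}. It is generated by the currents $e_{\pm i}(z)$, $\psi^\pm_i(z)$, a central element $c$ and a grading element. Its comultiplication is the Drinfeld one, with
\begin{align*}
\Delta e_i(z)&=e_i(z)\otimes1+\psi_i^-(zq^{c_1/2})\otimes e_i(zq^{c_1}),\\
\Delta e_{-i}(z)&=1\otimes e_{-i}(z)+e_{-i}(zq^{c_2})\otimes\psi_i^+(zq^{c_2/2}).
\end{align*}
Put
\[
t_i(z)=(q^{-1}-q)\,e_{-i}(z)\otimes e_i(z),\qquad t_I=\prod_{k\in I}t_{\iota(k)}(z_k).
\]
On a tensor product of modules whose degrees are bounded above, the matrix coefficients of $t_I$ are rational functions of the form \eqref{forms}. They do not depend on the order of the factors. The composition of the operators in a given order is their expansion in the domain where $|z_k|$ decreases rapidly in that order \cite[Sections 3.2, 3.3]{DKP}. Each of the two tensor factors contributes to $P$ a factor vanishing on all Serre strata, by \cite{E} (and \cite{DJ} for $G_2$). So these functions are admissible by Lemma~\ref{criterion}.

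Let $\cK$ be the Cartan factor of the $R$-matrix, as in \cite[Section 3.1]{DKP}. Theorem 1 of \cite{DKP} states that, \emph{for any factorizable system of antisymmetric cycles, the tensor}
\begin{equation}\label{series}
\cR=\cK\,\overline{\cR},\qquad
\overline{\cR}=1+\sum_{n>0}\frac1{n!}\sum_{\iota:\{1,\dots,n\}\to\Pi}\ \oint_{D_I}t_I ,
\end{equation}
\emph{satisfies}
\begin{equation}\label{axioms}
\Delta^{op}(x)=\cR\Delta(x)\cR^{-1},\qquad
(\Delta\otimes{\rm id})\cR=\cR_{13}\cR_{23},\qquad
({\rm id}\otimes\Delta)\cR=\cR_{13}\cR_{12}.
\end{equation}
Our main result determines when such a system exists.

\begin{theorem}\label{main}
Let $(a_{ij})$ be a symmetrizable generalized Cartan matrix, and let $q$ be not a root of unity. A factorizable system of antisymmetric cycles exists if and only if
\begin{equation}\label{star}
\min(|a_{ij}|,|a_{ji}|)\le1\qquad\text{for all } i\ne j .
\end{equation}
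In particular, it exists for every simple Lie algebra. If \eqref{star} fails, there is no factorizable system even without the antisymmetry.
\end{theorem}

Condition \eqref{star} says that $-b_{ij}=\max(d_i,d_j)$ whenever $a_{ij}<0$. Such matrices are called strongly symmetrizable in the theory of shuffle algebras, see \cite{NW}. The theorem is proved in Sections \ref{Lie} and \ref{cycles}.

\section{The Lie algebra of residues}\label{Lie}

In this section we assume \eqref{star}.

\subsection{Path elements}

Let $\fL$ be the Lie algebra over $\QQ$ with generators $x_v$, indexed by the vertices of $Q$, and the following relations:
\begin{itemize}
\item[(R1)] $[x_u,x_v]=0$ if $u$ and $v$ are not adjacent (this includes $u=v$);
\item[(R2)] $[x_v,x_u,x_u]=0$;
\item[(R3)] every Lie monomial whose letters are the vertices of a wheel, each taken once, is zero.
\end{itemize}
It is graded by finite nonzero sums $\nu$ of vertices, and each component $\fL_\nu$ is finite-dimensional. We replace $\fL$ by the product of its components, and all subalgebras are taken to be closed. The Campbell--Hausdorff formula defines the group $G=\exp\fL$. In each infinite product below, only finitely many factors contribute to a given degree.

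A \emph{doubled algebra} is a Lie algebra $\fM$, graded and completed in the same way, with elements $x^1_v,x^2_v$ of degree $v$. They must satisfy (R1)--(R3) with arbitrary superscripts on all letters, and also
\begin{itemize}
\item[(R4)] $[x_u^2,x_v^1]=0$ for every arrow $u\to v$.
\end{itemize}
Each of the substitutions $x\mapsto x^1$, $x\mapsto x^2$, $x\mapsto x^1+x^2$ is a homomorphism $\fL\to\fM$. We write $T(x^1)$, and so on, for the images of $T\in G$. The algebra $\fL$ is itself doubled, with $x^1=x$ and $x^2=0$.

Let $C$ be a column. Its \emph{path elements} are the generators $x_p$, $p\notin C$, and, for $p$ adjacent to $C$, the elements
\begin{equation}\label{path}
[x_p,x_{c_1},\dots,x_{c_s}],\qquad 1\le s\le m-1,
\end{equation}
in the notation of \eqref{numbering}. They generate a graded subalgebra $\fL^C$, and we put $G^C=\exp\fL^C$. The subalgebra $\fM^C\subset\fM$ is generated by the path elements with arbitrary superscripts. Finally, put
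\[
T_C=\overrightarrow{\prod_{v\in C}}\,e^{x_v},
\]
where the arrows of $C$ go from left to right. The \emph{height} of a vertex is $h(i,a)=a+d_i$.

\begin{lem}\label{paths}
(i) The element \eqref{path}, with any superscripts, commutes with $x^1_{c_s}$ and $x^2_{c_s}$.

(ii) If $C$ contains a vertex of maximal height in the support of $\nu$, then $\fM^C_\nu=0$. Hence $\bigcap_C\fM^C=0$.
\end{lem}

\begin{proof}
(i) For $s=1$ this is (R2). Let $s\ge2$, and let $y$ be the part of \eqref{path} which precedes the last two letters. Since $2\le s<m$, the vertex $c_s$ is not adjacent to $p,c_1,\dots,c_{s-2}$. Therefore, with any superscripts,
\[
[y,x_{c_{s-1}},x_{c_s},x_{c_s}]=\bigl[y,[x_{c_{s-1}},x_{c_s},x_{c_s}]\bigr]=0 .
\]

(ii) For $t\le m-1=-a_{ij}$ we have
\[
h(c_t)\le a-b_{ij}-d_i<a+d_j=h(p),
\]
because $-b_{ij}=\max(d_i,d_j)$. So in a Lie monomial in path elements, every vertex of $C$ is accompanied by a strictly higher vertex. Such a monomial cannot have degree $\nu$.
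\end{proof}

\subsection{Two columns}

\begin{lem}\label{two}
For any two columns $S\ne L$, the cosets $T_SG^S$ and $T_LG^L$ intersect.
\end{lem}

\begin{proof}
If there are no arrows between $S$ and $L$, take $T_ST_L=T_LT_S$. Otherwise, by \eqref{star}, we may assume that their labels $i$ and $j$ satisfy $a_{ij}=-r$, $a_{ji}=-1$. Denote the vertices of $S$ and $L$, and also their generators, by $s_t$ and $l_n$. With a suitable numbering the arrows are
\[
s_t\to s_{t+1},\qquad l_n\to l_{n+1},\qquad l_n\to s_{rn},\qquad s_{rn+r}\to l_n .
\]
The wheels are $(l_n,s_{rn},\dots,s_{rn+r})$ and $(s_{rn+r},l_n,l_{n+1})$. Put
\[
B_n=e^{s_{rn}}\cdots e^{s_{rn+r-1}},\qquad Y_n=B_n^{-1}l_nB_n,\qquad W_n=[s_{rn+r},Y_n].
\]
We do the calculations for $n=0$; the other values of $n$ differ by a shift.

Conjugate $l_0$ by the factors of $B_0$ one after another. By (R1) and Lemma~\ref{paths}(i),
\begin{equation}\label{Y}
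Y_0=\sum_{t=0}^{r}[l_0,s_0,\dots,s_{t-1}]\in\fL^S .
\end{equation}
The generator $s_r$ commutes with $s_0,\dots,s_{r-2}$, and by (R3) it commutes with the last summand of \eqref{Y}. Since $[s_r,l_0]$ is a path element of $L$, we get
\begin{equation}\label{W}
W_0=\sum_{t=0}^{r-1}[s_r,l_0,s_0,\dots,s_{t-1}]\in\fL^L .
\end{equation}
We claim that
\begin{equation}\label{comm}
[s_r,W_0]=0,\qquad [l_n,W_0]=0\quad(n>0),\qquad [Y_0,W_0]=0 .
\end{equation}
The element $[s_r,l_0]$ commutes with $s_r$ by (R2), with $l_1$ by (R3), and with $l_n$, $n>1$, by (R1). All these generators commute with $s_0,\dots,s_{r-2}$. So the first two relations follow from \eqref{W}. The third one means that $(\ad l_0)^2$ annihilates
\[
B_0s_rB_0^{-1}=s_r+[s_{r-1},s_r]+\dots+[s_0,[s_1,\dots,[s_{r-1},s_r]\dots]].
\]
The last summand commutes with $l_0$ by (R3). The others are annihilated by $(\ad l_0)^2$, because $l_0$ commutes with $s_1,\dots,s_{r-1}$ and $(\ad l_0)^2s_r=0$. This proves \eqref{comm}.

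It follows that $e^{s_r}e^{Y_0}=e^{Y_0}e^{W_0}e^{s_r}$. Also, $Y_0$ commutes with $s_t$ for $t>r$. Writing $B_{\ge n}=B_nB_{n+1}\cdots$, we obtain
\[
B_{\ge n}\,e^{Y_n}=B_ne^{Y_n}e^{W_n}B_{\ge n+1}=e^{l_n}B_ne^{W_n}B_{\ge n+1}.
\]
In any fixed degree, $B_{\ge n}$ agrees with $T_S$ for $n\ll0$ and with $1$ for $n\gg0$. Iteration therefore gives
\begin{equation}\label{pentagon}
T_S\,\overrightarrow{\prod_n}\,e^{Y_n}
=\overrightarrow{\prod_n}\,\bigl(e^{l_n}B_ne^{W_n}\bigr)
=T_L\,\overrightarrow{\prod_n}\,\bigl(B_ne^{W_n}\bigr).
\end{equation}
The second equality holds because $l_{n'}$ commutes with $B_n$ and $W_n$ for $n'>n$. By \eqref{Y} the left side lies in $T_SG^S$, and by \eqref{W} the right side lies in $T_LG^L$.
\end{proof}

\subsection{The common element of the cosets}

\begin{prop}\label{element}
There is a unique $T\in G$ which lies in $T_CG^C$ for every column $C$. It is invariant under $\tau$.
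\end{prop}

\begin{proof}
Write $\nu'\le\nu$ if $\nu-\nu'$ has nonnegative coefficients. Let $G_\nu$ be the quotient of $G$ in which only the degrees $\nu'\le\nu$ are kept. We keep the same notation for images in $G_\nu$. An element $T$ lies in $T_CG^C$ if and only if every component of $\log(T_C^{-1}T)$ lies in $\fL^C$, and the component of degree $\nu'$ is determined by the image of $T$ in $G_{\nu'}$.

If $T$ and $T'$ lie in all the cosets, in $G$ or in some $G_\nu$, then $\log(T^{-1}T')$ lies in all $\fL^C$. By Lemma~\ref{paths}(ii), $T=T'$. So solutions in different $G_\nu$ are compatible, and it suffices to find a solution in each $G_\nu$. We use induction on $\nu$.

A column which does not meet the support of $\nu$ imposes no condition. If the support meets at most two columns, Lemma~\ref{two} gives a solution. Suppose that it meets at least three. The solutions for $\nu'<\nu$ together give a solution modulo the central subgroup $\exp\fL_\nu$ of $G_\nu$. By Lemma~\ref{paths}(ii), there is a column $C_0$ with $\fL_\nu^{C_0}=0$. Lift the solution to an element $T=T_{C_0}g_0$ of $G_\nu$ with $g_0\in G^{C_0}$.

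For any other column $C$ we have
\[
T=T_C\,g\,e^{\xi},\qquad g\in G^C,\quad \xi\in\fL_\nu ,
\]
and we must show that $\xi\in\fL^C$. Let $\pi$ be the endomorphism which fixes $x_v$ for $v\in C_0\cup C$ and kills the other generators. It is the projection onto the degrees supported in $C_0\cup C$, so it preserves every graded subalgebra. It fixes $T_{C_0}$ and $T_C$. It kills $\xi$, since $\nu$ involves a third column. Computing $\pi(T)^{-1}T$ in two ways, we find
\[
\pi(g_0)^{-1}g_0=\pi(g)^{-1}g\,e^{\xi}.
\]
Take the components of degree $\nu$ of the logarithms. On the left we get an element of $\fL_\nu^{C_0}=0$. On the right we get $\xi$ plus an element of $\fL^C_\nu$. Hence $\xi\in\fL^C$, and the induction is complete.

Since $\tau$ permutes the cosets, the invariance follows from the uniqueness.
\end{proof}

The element $T$ is easy to compute. View it in the completed enveloping algebra of $\fL$, and let $C$ contain a highest vertex of $\nu$. By the proof of Lemma~\ref{paths}(ii), the element $T_C^{-1}T$ has no component of degree $\nu$. Denoting components by square brackets, we obtain the recursion
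\begin{equation}\label{recursion}
T[\nu]=-\sum_{0\ne\nu'\le\nu}T_C^{-1}[\nu']\;T[\nu-\nu'],\qquad T[0]=1 .
\end{equation}

\begin{prop}\label{factor}
In every doubled algebra, $T(x^1+x^2)=T(x^1)\,T(x^2)$.
\end{prop}

\begin{proof}
By Lemma~\ref{paths}(ii), it is enough to show that for each $C$ both sides lie in the coset $T_C(x^1+x^2)\exp\fM^C$. For the left side this is clear.

Number the vertices $c_t$ of $C$ along the arrows. By (R1) and (R4), $x^2_{c_t}$ commutes with $x^1_{c_{t'}}$ for $t'\ge t$. Therefore $T_C(x^1+x^2)=T_C(x^1)T_C(x^2)$. Write $T=T_Cg$ with $g\in G^C$. Then
\[
T(x^1)T(x^2)=T_C(x^1+x^2)\cdot\bigl(T_C(x^2)^{-1}g(x^1)T_C(x^2)\bigr)\cdot g(x^2).
\]
It remains to check that $T_C(x^2)^{-1}y\,T_C(x^2)\in\fM^C$ for each path element $y$ with all superscripts equal to $1$. If $y=x_p^1$ with $p$ not adjacent to $C$, the conjugation does nothing. Otherwise, in the numbering \eqref{numbering}, we have $y=[x^1_p,x^1_{c_1},\dots,x^1_{c_s}]$ with $0\le s<m$. Put
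\[
y_s=y,\qquad y_t=[y,x^2_{c_{s+1}},\dots,x^2_{c_t}]\quad(t>s).
\]
By (R3), $y_t=0$ for $t\ge m$. We apply the factors of $T_C(x^2)$ in the order of increasing $t$.

For $t\le0$, the element $x^2_{c_t}$ commutes with every letter of $y$. For $1\le t\le s$, it commutes with the initial part of $y$ ending in $c_t$ by Lemma~\ref{paths}(i), and it commutes with each later letter. So the factors with $t\le s$ fix $y$.

For $t\ge2$, the element $x^2_{c_t}$ commutes with $x^1_p$; for $t=m$ this uses (R4). It also commutes with the letters over $c_1,\dots,c_{t-2}$. So for $t>s$ it commutes with $y_s,\dots,y_{t-2}$, while $[y_{t-1},x^2_{c_t}]=y_t$ and $[y_t,x^2_{c_t}]=0$. Thus
\[
T_C(x^2)^{-1}y\,T_C(x^2)=y_s+y_{s+1}+\dots+y_{m-1}\in\fM^C .\qedhere
\]
\end{proof}

\section{Construction of the cycles}\label{cycles}

\subsection{From Lie monomials to cycles}

Let $\lambda$ be an indexed monomial with support $J$, and let $f$ be a function of $z_k$, $k\in J$, as in \eqref{Res}. Then $\Res_\lambda f$ is a Laurent polynomial in one variable. Its constant term is the integral of $f$ over a torus, formed by nested small circles and one circle around the origin. Denote the class of this torus by $\cyc\lambda\in H_{|J|}(U_J,\CC)$.

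The integral over $\cyc{\lambda_1}\times\dots\times\cyc{\lambda_p}$ is the constant term of $(\Res_{\lambda_1}\cdots\Res_{\lambda_p}f)(w_1,\dots,w_p)$, expanded in the domain $|w_1|\gg\dots\gg|w_p|$. The shift acts on letters by $\tau x_{k,a}=x_{k,a+1}$.

\begin{lem}\label{dictionary}
(i) We have $\cyc{\tau\lambda}=\cyc\lambda$. If $\lambda$ and $\mu$ have disjoint supports, then
\begin{equation}\label{bracket}
\cyc\lambda\times\cyc\mu-\cyc\mu\times\cyc\lambda=\sum_{n\in\ZZ}\cyc{[\tau^n\lambda,\mu]},
\end{equation}
and the sum is finite.

(ii) For a fixed set of letters, the map $\lambda\mapsto\cyc\lambda$ extends linearly to the multilinear part of the free Lie algebra on these letters.

(iii) The integral of $f$ over $\cyc{\lambda_1}\times\dots\times\cyc{\lambda_p}$ is zero if some $\lambda_s$ contains a submonomial $[x_{k,a},x_{l,b}]$ and $f$ has no pole at $z_k=q^{a-b}z_l$. It is also zero if $f$ is admissible and some $\lambda_s$ contains a Serre monomial.
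\end{lem}

\begin{proof}
(i) Homology classes are determined by the integrals of regular algebraic forms. We have $(\Res_{\tau\lambda}f)(z)=(\Res_\lambda f)(qz)$, which gives the first claim. The poles of $(\Res_\lambda\Res_\mu f)(w,z)$ in $w\in\CC^*$ lie at finitely many points $w=q^nz$. So \eqref{bracket} is the residue theorem in $w$.

(ii) Let the letters be $x_{k,a_k}$, $k\in J$, and put $u_k=q^{-a_k}z_k$. Let $M$ be the space of pairwise distinct points $u_k\in\CC^*$. Fix $k_0\in J$, and let $N\subset M$ be the open set where $|u_k/u_{k_0}-1|<\varepsilon$ for all $k$. For small $\varepsilon$ we have $N\subset U_J$, and all our tori can be drawn in $N$.

The space $N$ is homotopy equivalent to the product of $\CC^*$ and the configuration space of $|J|$ points in the plane. By \cite{A}, its cohomology ring is generated by $d\log u_{k_0}$ and $d\log(u_k-u_l)$. These forms are regular on $M$. So a linear relation between the tori needs to be tested only on regular functions on $M$.

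For such functions only the term $n=0$ survives in the calculation \eqref{bracket}. By induction, the integral over $\cyc\lambda$ is then found by expanding $\lambda$ into associative words, and replacing the word with indices $k_1,k_2,\dots$ by the integral over $|u_{k_1}|\gg|u_{k_2}|\gg\cdots$. This depends linearly on $\lambda$ as an element of the free Lie algebra.

(iii) The operation $\Res_\sigma$ of a submonomial $\sigma$ can be performed first. In the first case it gives zero. In the second case the remaining operations integrate $\Res_\sigma f$ over a torus in the open part of the Serre stratum.
\end{proof}

\subsection{Existence}

Assume \eqref{star}, and let $T$ be the element of Proposition~\ref{element}. By (R1), $\fL_\nu=0$ unless the support of $\nu$ is connected. Up to shift there are finitely many such $\nu$ of each total degree. Since $T$ is $\tau$-invariant, we can represent $\log T$ by a Lie series
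\begin{equation}\label{log}
\Lambda(x)=\sum_\lambda \kappa_\lambda\sum_{n\in\ZZ}\tau^n\lambda,\qquad \kappa_\lambda\in\QQ .
\end{equation}
Here $\lambda$ runs over Lie monomials in the $x_v$, finitely many of each length. The linear part of $\Lambda$ is $\sum_vx_v$.

For a nonempty labeled set $J$, an \emph{indexing} $\hat\lambda$ of $\lambda$ by $J$ is obtained by replacing each occurrence of $x_{(i,a)}$ by a letter $x_{k,a}$ with $\iota(k)=i$, so that each $k\in J$ is used exactly once. Define
\begin{equation}\label{DI}
E_J=\sum_\lambda \kappa_\lambda\sum_{\hat\lambda}\cyc{\hat\lambda},\qquad
D_I=\sum_{p\ge1}\frac1{p!}\sum_{I=J_1\sqcup\dots\sqcup J_p}E_{J_1}\times\dots\times E_{J_p},
\end{equation}
where the last sum is over ordered partitions into nonempty subsets.

\begin{prop}\label{exist}
The cycles \eqref{DI} form a factorizable system of antisymmetric cycles.
\end{prop}

\begin{proof}
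The antisymmetry and (F1) are clear from the definition. To prove (F2), fix $I=I^1\sqcup I^2$.

Let $\cH=\bigoplus_{J\subset I}H_{|J|}(U_J,\CC)$, with $\CC$ for $J=\emptyset$. It is an associative algebra under $\times$, if the product of cycles with intersecting supports is set to zero. Formula \eqref{DI} says that $\sum_JD_J=\exp\sum_JE_J$ in $\cH$, where $D_\emptyset=1$.

Let $\ff$ be the Lie algebra generated by the letters $x_{k,a}$, $k\in I$, modulo the monomials with a repeated index and the brackets of two letters lying over non-adjacent vertices. It is graded by sets of letters, and we complete it in this grading. Its subalgebra $\ff^\tau$ of shift-invariant elements is finite-dimensional and nilpotent. It is spanned by the sums $\bar\lambda=\sum_n\tau^n\lambda$, and
\[
[\bar\lambda,\bar\mu]=\sum_n\overline{[\tau^n\lambda,\mu]}.
\]
Since $q$ is not a root of unity, a function regular on $U_J$ can have a pole at $z_k=q^{a-b}z_l$ only if $x_{k,a}$ and $x_{l,b}$ lie over adjacent vertices. So Lemma~\ref{dictionary} shows that $\phi(\bar\lambda)=\cyc\lambda$ defines a homomorphism of Lie algebras $\phi:\ff^\tau\to\cH$.

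For $s=1,2$ put
\[
x^s_{(i,a)}=\sum_{k\in I^s,\ \iota(k)=i}x_{k,a}\in\ff .
\]
Then
\[
\phi\bigl(\Lambda(x^1+x^2)\bigr)=\sum_{J\subset I}E_J,\qquad
\phi\bigl(\Lambda(x^s)\bigr)=\sum_{J\subset I^s}E_J .
\]
Let $\fr\subset\ff$ be the closed ideal generated by the Serre monomials and by the brackets
\begin{equation}\label{forbidden}
[x_{l,a},\,x_{k,a+b(k,l)}],\qquad k\in I^1,\quad l\in I^2 .
\end{equation}
The quotient $\ff/\fr$ is a doubled algebra. By Proposition~\ref{factor}, the element
\[
\rho=\Lambda(x^1+x^2)-\log\bigl(e^{\Lambda(x^1)}e^{\Lambda(x^2)}\bigr)\in\ff^\tau
\]
lies in $\fr$. As $\fr$ is graded, $\rho$ is a linear combination of sums $\bar\lambda$ in which $\lambda$ contains a generator of $\fr$ as a submonomial.

Now apply $\phi$, exponentiate, and take the component with support $I$. We find that $D_I-D_{I^1}\times D_{I^2}$ is a linear combination of products $\cyc{\lambda_1}\times\dots\times\cyc{\lambda_p}$, in each of which some $\lambda_s$ contains a generator of $\fr$. The bracket \eqref{forbidden} corresponds to the residue at $z_k=q^{b(k,l)}z_l$ with $k\in I^1$, $l\in I^2$. By Lemma~\ref{dictionary}(iii), all these products annihilate the functions considered in (F2).
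\end{proof}

\subsection{Obstructions}

We call a function \eqref{forms} \emph{ordered} if, for some total order $k_1,\dots,k_n$ of $I$, it has no poles on $H_{k_s,k_t}$ with $s<t$.

\begin{lem}\label{ordered}
Let $\{D_I\}$ be any factorizable system, and let $f$ be admissible and ordered. Then $\oint_{D_I}f$ is the constant term of the expansion of $f$ in the domain $|z_{k_1}|\gg\dots\gg|z_{k_n}|$.
\end{lem}

\begin{proof}
Apply (F2) with $I^1=\{k_1\}$. The constant term of $f$ at $z_{k_1}=\infty$ is again ordered. It is also admissible, since integration over a large circle commutes with the residues in the other variables. Now use induction.
\end{proof}

Let us finish the proof of Theorem~\ref{main}. Suppose that $a_{ij},a_{ji}\le-2$, and put $b=-b_{ij}$. Then $2d_i\le b$ and $2d_j\le b$. Consider the finite set of vertices
\[
V=\{i,j\}\times\{0,1,\dots,2b-1\}.
\]
Each vertex of $V$ has an arrow to another vertex of $V$. If its position is at least $b$, take the arrow which changes the label. Otherwise take the arrow along the column. So $V$ contains an oriented cycle $v_1\to\dots\to v_n\to v_1$ with distinct vertices, and $n\ge3$. But $V$ contains no wheel, because the positions of $c_1$ and $c_m$ in \eqref{wheel} differ by $2b$. (For symmetric matrices, such additional cycles appear in \cite{N1} as zig-zags.)

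Write $v_k=(\iota(k),a_k)$. This defines a labeled set $I=\{1,\dots,n\}$. Put $u_k=q^{-a_k}z_k$, with indices taken modulo $n$, so that $H_{k+1,k}=\{u_k=u_{k+1}\}$. Consider
\[
f_s=\frac{u_1\cdots u_{n-1}\,(u_s-u_{s+1})}{\prod_{k=1}^n(u_k-u_{k+1})},\qquad s=1,\dots,n .
\]
Their sum is zero. The vertices $v_k$ are distinct and include no wheel, so no Serre stratum is an intersection of hyperplanes $u_k=u_{k+1}$. By Lemma~\ref{criterion}(i), each $f_s$ is admissible. It is ordered, for the order $s+1,s+2,\dots,s$.

Apply Lemma~\ref{ordered}. For $s\ne n$, the function $f_s$ vanishes when its smallest variable $u_s$ is zero, so its integral is $0$. For $s=n$ we have $f_n=\prod_{k<n}(1-u_{k+1}/u_k)^{-1}$, whose integral is $1$. This contradicts $\sum_sf_s=0$. Together with Proposition~\ref{exist}, it proves Theorem~\ref{main}.

The same argument explains the restriction on $q$. If $q^{2d_i}$ has finite order $n\ge3$, take $\iota(k)=i$ and $a_k=2d_ik$ for $k=1,\dots,n$. The functions $f_s$ again exclude a factorizable system.

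For $\mathfrak{sl}_2$, the construction of \cite{DKP} does not need the strata \eqref{S2}. We used them through (R2), and this was unavoidable.

\begin{prop}
Let $\g=\mathfrak{sl}_3$. If the conditions on the strata \eqref{S2} are removed from the definition of admissible functions, then no factorizable system exists.
\end{prop}

\begin{proof}
Lemma~\ref{ordered} remains true for the modified definition. Take two variables over each vertex of the wheel $(1,0)\to(1,2)\to(2,1)\to(1,0)$. Rescale them as above, and call them $a_1,a_2$; $b_1,b_2$; $c_1,c_2$. Let $A,B,C$ be the monic quadratic polynomials with these roots. Let $\delta$ be the determinant of their coefficients. It vanishes whenever $A,B,C$ have a common root. Direct expansion gives
\begin{equation}\label{nine}
\sum_{\rm cyc}\bigl(B(a_1)B(a_2)-B(a_1)C(a_2)-B(a_2)C(a_1)\bigr)=0,
\end{equation}
where the sum is over the cyclic permutations of $a,b,c$. For each of the nine products $M$ in \eqref{nine} put
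\[
f_M=\frac{a_2b_1b_2c_1c_2\;\delta\,M}{\prod_{s,t}(a_s-b_t)(b_s-c_t)(c_s-a_t)} .
\]
The only strata \eqref{S1} cut out by the factors of the denominator are $a_s=b_t=c_u$. Both $\delta$ and $M$ vanish on them. By Lemma~\ref{criterion}, $f_M$ is admissible in the modified sense.

All $f_M$ are ordered. For the three displayed products the orders are, respectively,
\[
(b_1,b_2,c_1,c_2,a_1,a_2),\qquad (a_2,b_1,b_2,c_1,c_2,a_1),\qquad (a_1,b_1,b_2,c_1,c_2,a_2).
\]
The other six are obtained by cyclic permutation. The integral vanishes unless the last variable is $a_1$, which leaves only $M=B(a_1)C(a_2)$. For this product set $a_1=0$, and then $c_1=c_2=0$. Then $\delta=\pm a_2b_1b_2$, and $f_M$ becomes $\pm a_2^2/B(a_2)$, whose constant term is $\pm1$. This contradicts \eqref{nine}.
\end{proof}

\section{Some applications}

\subsection{The universal $\cR$-matrix}

Let $\g$ be simple. To a Lie monomial in the $x_v$ we attach a tensor field by the rules
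\[
t_{x_{(i,a)}}(z)=t_i(q^az),\qquad t_{[\lambda,\mu]}(z)=\res_{w=z}\,t_\lambda(w)t_\mu(z)\frac{dw}{w}.
\]

\begin{theorem}\label{rmatrix}
Let $\g$ be any simple Lie algebra, and let $q$ be not a root of unity. The tensor \eqref{series}, with the cycles \eqref{DI}, satisfies the relations \eqref{axioms} of the universal $R$-matrix of $U_q^{(D)}(\widehat\g)$. It is equal to
\begin{equation}\label{exp}
\cR=\cK\,\exp\Bigl(\sum_\lambda \kappa_\lambda\oint t_\lambda(z)\frac{dz}{2\pi iz}\Bigr).
\end{equation}
The rational numbers $\kappa_\lambda$ do not depend on $q$ and are found from \eqref{recursion} and \eqref{log}.
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{exist} and \cite[Theorem 1]{DKP}.

For a family $X=(X_I)$ of antisymmetric cycles put $\Phi(X)=\sum_{n\ge0}\frac1{n!}\sum_\iota\oint_{X_I}t_I$. This is a series graded by the number of currents. Define a product of families by
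\[
(X*X')_I=\sum_{I=I^1\sqcup I^2}X_{I^1}\times X'_{I^2}.
\]
The integral of $t_I$ over $X_{I^1}\times X'_{I^2}$ is the composition of the integrals of $t_{I^1}$ and $t_{I^2}$. Hence $\Phi(X*X')=\Phi(X)\Phi(X')$. By \eqref{DI}, $D$ is the exponential of $E$ for this product, so $\overline\cR=\Phi(D)=\exp\Phi(E)$. For a monomial $\lambda$ of length $n$ there are $n!$ pairs $(\iota,\hat\lambda)$, and each of them contributes $\oint t_\lambda(z)\,dz/2\pi iz$. This gives \eqref{exp}.
\end{proof}

For example, let $\g=\mathfrak{sl}_2$. The quiver consists of two disjoint columns, interchanged by $\tau$. The generators of a column can be identified with the matrix units $E_{t,t+1}$ in the algebra of strictly upper triangular matrices. Then $T_C=(1-N)^{-1}$ with $N=\sum_tE_{t,t+1}$, and $\log T_C=\sum_{n\ge1}N^n/n$. So \eqref{log} has one monomial $[x_{(1,0)},x_{(1,2)},\dots,x_{(1,2n-2)}]$ for each $n$, with coefficient $1/n$. Its total integral is that of the field $t^{(n)}(z)$ of \cite{DKP}, and we recover \cite[Theorem 2]{DKP}.

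For $\mathfrak{sl}_3$, each connected component of $Q$ consists of two columns. On it, $T$ is given in closed form by \eqref{pentagon}:
\[
T=\overrightarrow{\prod_n}\;e^{l_n}e^{s_n}e^{[s_{n+1},l_n]} .
\]

\subsection{Uniqueness and the Hopf pairing}

We return to an arbitrary matrix satisfying \eqref{star}. Let $I=\{1,\dots,n\}$, and let $S_I$ be the group of its label-preserving permutations. Put
\[
\zeta_{kl}=\frac{z_k-q^{b(k,l)}z_l}{(z_k-z_l)^{\delta_{\iota(k),\iota(l)}}}\quad\text{if } b(k,l)\ne0,
\qquad \zeta_{kl}=1\quad\text{otherwise}.
\]

\begin{prop}\label{unique}
All factorizable systems, antisymmetric or not, define the same functional on the span of the ordered admissible functions. This functional is $S_I$-invariant.

In particular, let $F$ be an $S_I$-invariant Laurent polynomial vanishing on the strata \eqref{S1}. Let $F'=\sum_{w\in S_I}w\bigl(p\prod_{k<l}\zeta_{kl}\bigr)$, where $p$ is a Laurent polynomial. Then for every factorizable system
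\begin{equation}\label{pairing}
\frac1{|S_I|}\oint_{D_I}\frac{FF'}{\prod_{k\ne l}\zeta_{kl}}
=\oint_{|z_1|\gg\dots\gg|z_n|}\frac{p\,F}{\prod_{k<l}\zeta_{lk}} .
\end{equation}
\end{prop}

\begin{proof}
The first part is Lemma~\ref{ordered}. The integrand on the left of \eqref{pairing} is the sum of the $S_I$-translates of the ordered function $f=pF/\prod_{k<l}\zeta_{lk}$. Write $f$ in the form \eqref{forms}. Its numerator is the product of $pF$, of the factors $z_k-q^{b(k,l)}z_l$ with $k<l$ and $b(k,l)\neq0$, and of the differences of variables with equal labels.

The differences vanish on the strata \eqref{S2}. The indices cannot increase all the way around a wheel, so one of the factors $z_k-q^{b(k,l)}z_l$ vanishes on each stratum \eqref{S1}, as does $F$. By Lemma~\ref{criterion}(ii), $f$ is admissible. By Lemma~\ref{ordered}, the integral of each translate equals the right side of \eqref{pairing}.
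\end{proof}

Up to conventions, the right side of \eqref{pairing} is the Hopf pairing of the shuffle elements $F$ and $F'$, see \cite{N2}. Theorem~\ref{main} thus shows that this pairing depends only on the pointwise product $FF'$ and is an integral over one fixed cycle. Whether (F1) and (F2) determine $D_I$ on all admissible functions remains open.

\end{document}
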